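\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand\A{\mathbb A}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\E{\mathcal E}
\newcommand\D{\mathcal D}
\let\eps=\varepsilon
\newcommand\tr{\operatorname{tr}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\im{\operatorname{im}}
\newcommand\sign{\operatorname{sign}}
\newcommand\eff{\mathrm{eff}}
\newcommand\Ahat{\hat A_{\Lambda B}(TB,\nabla^{TB})}
\newcommand\norm[1]{\|#1\|}
\numberwithin{equation}{section}
\numberwithin[\alph]{subsection}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}

\title[Adiabatic limits with jumping kernels]{Adiabatic limits of Seifert fibrations\\ with jumping fibrewise kernels}
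\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the constant rank hypothesis from the real-valued adiabatic limit formula for $\eta$-invariants of Bismut-Cheeger, Dai and Goette. The effective horizontal operator acquires a mass term, and it describes the small eigenvalues up to an error of order $\eps^2$.

As an application, we show that the adiabatic limit can be infinite, and we find the optimal growth rate of the $\eta$-invariant for fibrations over a circle.
\end{abstract}

\maketitle

Let $p\colon M\to B$ be a Seifert fibration, and let $D_{M,\eps}$ be the Dirac operators obtained by stretching the base orbifold by $\eps^{-1}$. Suppose that the kernels of the fibrewise operators $D_X$ form a vector orbibundle $H\to B$. Extending work of Bismut and Cheeger \cite{BC} and Dai \cite{Dai}, Goette proved in \cite[Theorem~0.1]{G} that
\begin{equation}\label{Goette}
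\lim_{\eps\to0}\eta(D_{M,\eps})=\int_{\Lambda B}\Ahat\,2\eta_{\Lambda B}(\A)+\eta(D_B^\eff)+\sum_\nu\sign\lambda_\nu(\eps_0)\;.
\end{equation}
Here $\Lambda B$ is the inertia orbifold, $\eta_{\Lambda B}(\A)$ is the $\eta$-form of the Bismut superconnection, and $D_B^\eff$ acts on sections of $H$. The $\lambda_\nu(\eps)$ are the eigenvalues of size $O(\eps^2)$, and $\eps_0$ is small.

The hypothesis on $\ker D_X$ is restrictive. For odd-dimensional fibres it already fails if some loop in $B$ has nonzero spectral flow. Modulo integers it can be avoided, see Bismut and Freed \cite{BF} for $B=S^1$, and Freed and Lott \cite{FL} and Bunke and Schick \cite{BS} for the setting of differential $K$-theory. In higher dimensions one adds a finite rank bundle, perturbs $D_X$ to an invertible family, and uses the $\eta$-forms of Melrose and Piazza \cite{MP}. Liu \cite{L1}, \cite{L2} has proved functoriality of these forms, with the integer part expressed as a spectral flow. The explicit real-valued formulas, including the recent ones in \cite{LZ} and \cite{N}, assume constant rank or invertibility. Wittmann \cite{W} has studied the $\eta$-form when one simple eigenvalue crosses zero transversally.

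In this paper we assume nothing about $\ker D_X$. We replace $H$ by a \emph{reduction} $(F,V,J)$. It consists of a finite rank Dirac orbibundle $F\to B$ with Dirac operator $D^F$, an endomorphism $V$ of $F$, and a map $J$ that identifies the small eigenspaces of $D_X$ and $V$, see Definition~\ref{Red}. Reductions always exist if $\dim B$ is odd. If $\dim B$ is even, they exist after a suspension that does not change $\eta(D_{M,\eps})$. A reduction determines an operator on $B$,
$$D^\eff_\eps=V+\eps\,(D^F+\Phi^F)\;,$$
with $\Phi^F$ a fixed endomorphism, and an $\eta$-form $\eta_{\Lambda B}(\A,J)$, see Definition~\ref{Eta}.

\begin{Theorem}\label{Thm1}
Let $(D_{M,\eps})_\eps$ be any adiabatic family of Dirac operators on a Seifert fibration, and let $(F,V,J)$ be a reduction. There are $c,C>0$ such that for small $\eps$, the eigenvalues $\lambda_k$ of $D_{M,\eps}$ and $\mu_k$ of $D^\eff_\eps$ can be listed in nondecreasing order, with $k\in\Z$, so that the following holds.
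\begin{enumerate}
\item If $|\mu_k|\le c$, then $|\lambda_k-\mu_k|\le C\eps(\eps+|\mu_k|)$. If $|\mu_k|>C\eps^2$, then $\lambda_k$ and $\mu_k$ have the same sign.
\item As $\eps\to0$,
\begin{multline*}
\eta(D_{M,\eps})=\int_{\Lambda B}\Ahat\,2\eta_{\Lambda B}(\A,J)+\eta(D^\eff_\eps)\\
+\sum_{|\mu_k|\le C\eps^2}(\sign\lambda_k-\sign\mu_k)+o(1)\;.
\end{multline*}
\end{enumerate}
\end{Theorem}

If $F=0$, then (1), the term $\eta(D^\eff_\eps)$ and the sum are to be omitted. In the constant rank case one may take $F=H$ and $V=0$, and the formula becomes \eqref{Goette}, see Remark~\ref{Const}. The first part of the next statement is of the known type recalled above. We write $h=\dim\ker$.

\begin{Corollary}\label{Cor}
Let $\mathcal I$ be the integral in Theorem~\ref{Thm1}.
\begin{enumerate}
\item In $\R/2\Z$, one has $\lim_{\eps\to0}(\eta+h)(D_{M,\eps})=\mathcal I+(\eta+h)(D^F)$.
\item If $D^\eff_\eps$ has no eigenvalue in $[-C\eps^2,C\eps^2]$ for $0<\eps\le\eps_0$, then $\eta(D_{M,\eps})$ converges in $\R$ to $\mathcal I+\eta(D^\eff_{\eps_0})$.
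\end{enumerate}
\end{Corollary}

One would like $\eta(D_{M,\eps})$ to converge for every family. This is false, so the dependence on $\eps$ in Theorem~\ref{Thm1}~(2) cannot be removed.

\begin{Theorem}\label{Thm2}
Let $n=\dim B$.
\begin{enumerate}
\item If $B=S^1$, then $\eta(D_{M,\eps})=O(\eps^{-\delta})$ for every $\delta>0$. If the family is real analytic, then $\eta(D_{M,\eps})$ is bounded.
\item Let $\Psi\colon(0,1]\to(0,\infty)$ satisfy $\Psi(\eps)\le C_\delta\,\eps^{-\delta}$ for every $\delta>0$. For each $n\ge1$ there is an adiabatic family of twisted Dirac operators on a flat torus, fibred over $T^n$, with $\eta(D_{M,\eps})\ge\Psi(\eps)$ for all small $\eps$.
\item In general, $\eta(D_{M,\eps})=O(\eps^{-n/2})$ for odd $n$, and $\eta(D_{M,\eps})=O(\eps^{-(n+1)/2})$ for even $n$.
\end{enumerate}
\end{Theorem}

Thus the smooth bound in (1) is optimal. We expect it to hold for $n\ge2$ as well, but there we can only prove (3).

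Section~\ref{A} introduces reductions and their $\eta$-forms. Theorem~\ref{Thm1} and Corollary~\ref{Cor} are proved in section~\ref{B}. We use the perturbation method described above. The new point is that the perturbed operator stays invertible until the perturbation has shrunk to size $\eps^2$, however $\ker D_X$ degenerates. Section~\ref{C} contains the proof of Theorem~\ref{Thm2}.

\section{Reductions of Adiabatic Families}\label{A}

\subsection{Adiabatic families}
We follow the conventions of \cite{G}. The manifold $M$ is closed, oriented and odd-dimensional, and $B$ is a connected, oriented, effective orbifold of dimension $n\ge1$. An \emph{adiabatic family} consists of a Hermitian Clifford module $E\to M$ and connections $\nabla^{E,\eps}$, analytic near $\eps=0$, that make $E$ a Dirac bundle for $g^{TX}\oplus\eps^{-2}p^*g^{TB}$. These are conditions (1) and (2) of \cite[Definition~1.6]{G}. We drop condition (3), which concerns $\ker D_X$.

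Let $\E=p_*E$, with its $L^2$-metric and its unitary Clifford connection $\nabla$. Let $c_1,\dots,c_n$ denote Clifford multiplication by an orthonormal frame of $TB$. A \emph{mass term} is a smooth family of selfadjoint fibrewise operators that anticommute with all $c_\alpha$. For example, $D_X$ is a mass term. Let $\A_t=t^{1/2}D_X+\nabla+t^{-1/2}\A_2$ be the Bismut superconnection. By \cite[section~2.a]{G},
\begin{equation}\label{Dec}
D_{M,\eps}=D_X+\eps D_{B,\eps}\;,\qquad D_{B,\eps}=\sum_\alpha c_\alpha\nabla_\alpha+\Phi_\eps\;.
\end{equation}
Here $\Phi_\eps$ is a selfadjoint endomorphism of $E$, smooth in $\eps$. It is the sum of a mass term, $\eps$ times a term of degree one in the $c_\alpha$, and $\eps$ times the Clifford quantisation of $\A_2$. In particular, $\Phi_0$ is a mass term. The anticommutator of $D_X$ and $D_{B,\eps}$ is a fibrewise operator of order one by \cite[Lemma~2.1]{G}.

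\subsection{The effective operator}

\begin{Definition}\label{Red}
A \emph{reduction} consists of a finite rank Dirac orbibundle $(F,\nabla^F)$ on $B$, a mass term $V$ on $F$, and a smooth family $J\colon\E\to F$ of fibrewise smoothing operators. We require that for some $a\in(0,1)$, with $\Pi=1_{[-a,a]}(D_X)$ and $\Pi^F=1_{[-a,a]}(V)$,
\begin{enumerate}
\item $\norm J\le1$, $Jc_\alpha=c_\alpha J$ and $JD_X=VJ$;
\item at each point, $J$ maps $\im\Pi$ isometrically onto $\im\Pi^F$;
\item $\Pi^F(\nabla^FJ-J\nabla)\Pi=0$.
\end{enumerate}
Put $D^F=\sum_\alpha c_\alpha\nabla^F_\alpha$ and $\Phi^F=J\Phi_0J^*$. The \emph{effective operator} is $D^\eff_\eps=V+\eps(D^F+\Phi^F)$.
\end{Definition}

The projections $\Pi$ and $\Pi^F$ need not be continuous on $B$, and we never differentiate them. By (1) and (2), we have $J\Pi=\Pi^FJ$, $J^*J\Pi=\Pi$ and $JJ^*\Pi^F=\Pi^F$.

\begin{Remark}\label{Const}
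Suppose that $H=\ker D_X$ is an orbibundle, with orthogonal projection $P_X$. Then $F=H$, $\nabla^F=P_X\nabla P_X$, $V=0$ and $J=P_X$ form a reduction, and $D^\eff_\eps=\eps D_B^\eff$. For small $\eps$, the sum in Theorem~\ref{Thm1} runs over those $k$ with $\mu_k=0$, and the corresponding $\lambda_k$ are the eigenvalues of size $O(\eps^2)$. So the last two terms are those of \eqref{Goette}. Consequently the two integrals agree as well.
\end{Remark}

\begin{Remark}[Suspension]\label{Susp}
Let $D_{T^2,\eps}$ be the Dirac operator on the torus with metric $\eps^{-2}dx^2+dy^2$, twisted by a line bundle of constant curvature so that its kernel is one-dimensional and of positive chirality. Let $\omega$ be the chirality operator. Then
$$D_{M,\eps}\otimes\omega+1\otimes D_{T^2,\eps}$$
is an adiabatic family for $M\times T^2\to B\times S^1$. The two summands anticommute. Hence the spectrum is that of $D_{M,\eps}$ together with a symmetric part outside an interval $(-c\sqrt\eps,c\sqrt\eps)$. So $\eta$ and $h$ are unchanged, while $n$ increases by one.
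\end{Remark}

\subsection{Existence of reductions}

\begin{Proposition}\label{Exist}
If $n$ is odd, every adiabatic family has a reduction.
\end{Proposition}

\begin{proof}
Let $\omega$ be the product $c_1\cdots c_n$, normalised so that $\omega^2=1$. It is parallel, commutes with the $c_\alpha$ and anticommutes with $D_X$. So it defines a grading $\E=\E^+\oplus\E^-$. The operators $\tilde c_\alpha=\omega c_\alpha$ form a Clifford multiplication commuting with $\omega$ and $D_X$. All maps below are $\tilde c$-linear, and on a graded $\tilde c$-module we recover $c_\alpha=\omega\tilde c_\alpha$. Write $\E_{\le t}=\im1_{[-t,t]}(D_X)$.

We first construct a graded module $G$ of finite rank and an even smoothing map $I\colon\E\to G$ such that $I^*I$ commutes with $D_X$ and is the identity on $\E_{\le1}$. The oriented frame bundle of $B$ is a closed $\mathrm{SO}(n)$-manifold. By compactness and the Peter-Weyl theorem, the pullback of $\E$ has a finite-dimensional invariant space $U$ of smooth sections whose values project onto $\E_{\le2}$ at every point. Regard $U$ as an orbibundle on $B$ and let $G_0^\pm=\mathrm{Cl}(TB)\otimes U$. Evaluation, followed by Clifford multiplication and projection to $\E^\pm$, is an even map $G_0\to\E$. Its adjoint is injective on $\E_{\le2}$.

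Cover $B$ by finitely many open sets $B_j$ on which some numbers $\pm a_j$, with $1<a_j<2$, are not eigenvalues of $D_X$. Over $B_j$, let $I_j$ be the isometric polar part of this adjoint on the smooth bundle $\E_{\le a_j}$, extended by zero on its complement. With a subordinate partition $\sum\rho_j^2=1$, take $I=\bigoplus_j\rho_jI_j$.

Next we use a version of the standard index idempotent. Choose a smooth, odd, nondecreasing function $\varphi$ that equals $\arcsin$ on $[-\frac12,\frac12]$ and $\frac\pi2$ on $[1,\infty)$. Put $S=\sin\varphi(D_X)$ and $L=\cos\varphi(D_X)$. Then $\iota=(L+S)|_{\E^+}$ is an isometry into $\E$. Let $e^-$ denote projection onto the negative part. The operator $\iota\iota^*-e^-=L^2\omega+LS$ is supported on $\E_{\le1}$. Therefore
$$q=e^-+I(\iota\iota^*-e^-)I^*$$
is a smooth orthogonal projection of $G$. Let $F^+=\im q$ and $F^-=G^-$, and let $V$ be the odd selfadjoint operator with $V|_{F^+}=e^-$.

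At a point, let $G'$ be the orthogonal complement of $I\E^-_{\le1}$ in $G^-$. Then
$$F^+=I\iota\E^+_{\le1}\oplus G'\;,\qquad F^-=I\E^-_{\le1}\oplus G'\;.$$
We have $VI\iota u=ISu$ for $u\in\E^+_{\le1}$, and $V$ exchanges the two copies of $G'$. So $V$ is unitarily equivalent to the direct sum of $S|_{\E_{\le1}}$ and an involution. Choose an even cutoff $0\le\psi\le1$, supported in $(-\frac12,\frac12)$ and equal to $1$ on $[-\frac13,\frac13]$. Then $J=(I\iota\oplus I)\,\psi(D_X)$ satisfies (1), and it satisfies (2) for every $a\le\frac13$.

Finally let $a=\frac14$. Choose any even unitary Clifford connection $\nabla'$ on $F$, and put $\Omega=(\nabla'J-J\nabla)J^*$. Then $\Omega+\Omega^*=\nabla'(JJ^*)$. Let $\chi\in C_c^\infty(-\frac13,\frac13)$ equal $1$ on $[-a,a]$. Differentiate $(1-JJ^*)\chi(V)=0$ and multiply by $\Pi^F$ on both sides. This gives $\Pi^F(\Omega+\Omega^*)\Pi^F=0$. Hence the unitary Clifford connection $\nabla^F=\nabla'-\frac12(\Omega-\Omega^*)$ satisfies (3).
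\end{proof}

\subsection{The $\eta$-form of a reduction}
We give $\E\oplus F$ the Clifford multiplication $c_\alpha\oplus(-c_\alpha)$. Then
$$K=\begin{pmatrix}0&J^*\\J&0\end{pmatrix}\qquad\text{and}\qquad W=\bigl(D_X\oplus(-V)\bigr)+K$$
are mass terms. By Definition~\ref{Red},
\begin{equation}\label{Gap}
\bigl((D_X\oplus(-V))+sK\bigr)^2=(D_X^2+s^2J^*J)\oplus(V^2+s^2JJ^*)\ge\min(a^2,s^2)\;.
\end{equation}
Put $W_r=(1-r)(D_X\oplus0)+rW$ for $0\le r\le1$, and $W_r=rW$ for $r\ge1$. Consider the superconnections
$$\mathbb B_r=W_r+(\nabla\oplus\nabla^F)+(\A_2\oplus0)\;.$$
Let $\Tr$ be the equivariant fibrewise trace of \cite[section~1.c]{G}, with values in forms on $\Lambda B$. We include all normalising constants in it, so that $\eta_{\Lambda B}(\A)=\int_0^\infty\Tr(\dot\A_te^{-\A_t^2})\,dt$ in the constant rank case.

\begin{Definition}\label{Eta}
The \emph{$\eta$-form of the reduction} is
$$\eta_{\Lambda B}(\A,J)=\int_0^1\Tr\bigl(\dot\A_te^{-\A_t^2}\bigr)\,dt+\int_0^\infty\Tr\bigl(\dot W_re^{-\mathbb B_r^2}\bigr)\,dr\;.$$
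\end{Definition}

This is a perturbed $\eta$-form in the sense of \cite{MP}. The second integral converges by \eqref{Gap} and the Volterra expansion. For the first one we quote the small time theorem of \cite{BC}, in the form obtained for Seifert fibrations in the proof of \cite[Proposition~2.12]{G}. It says that the integral converges and that
\begin{equation}\label{Short}
\lim_{\eps\to0}\int_0^1\tr\bigl(D_{M,\eps}e^{-tD_{M,\eps}^2}\bigr)\frac{dt}{\sqrt{\pi t}}
=\int_{\Lambda B}\Ahat\,2\int_0^1\Tr\bigl(\dot\A_te^{-\A_t^2}\bigr)\,dt\;.
\end{equation}
The constant rank hypothesis enters that proof only for $t\to\infty$.

\section{Proof of the Adiabatic Limit Theorem}\label{B}

Throughout, $\eps$ is small, and $c$, $C$ are positive constants independent of $\eps$. We abbreviate $D=D_{M,\eps}$, $D'=D^\eff_\eps$ and $D''=D^F+\Phi^F$.

\subsection{Spectral flow}
Let $A_s$, $0\le s\le1$, be a smooth path of bounded selfadjoint perturbations of a Dirac operator. List its eigenvalues $\nu_k(s)$, $k\in\Z$, continuously and in nondecreasing order, and put
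$$\sigma(A_1,A_0)=\sum_k\bigl(\sign\nu_k(1)-\sign\nu_k(0)\bigr)\;.$$
This is twice the spectral flow, with kernels counted symmetrically. It is independent of the path and additive, and it is nonnegative if $A_1\ge A_0$. Moreover, $\sigma(A_1,A_0)+h(A_1)-h(A_0)$ is even. Let
$$\tau(A)=\int_1^\infty\tr\bigl(Ae^{-tA^2}\bigr)\frac{dt}{\sqrt{\pi t}}=\sum_k(\sign\nu_k-\operatorname{erf}\nu_k)\;.$$
First order perturbation theory gives Getzler's formula \cite{Ge},
\begin{equation}\label{Tail}
\tau(A_1)-\tau(A_0)=\sigma(A_1,A_0)-\frac2{\sqrt\pi}\int_0^1\tr\bigl(\dot A_se^{-A_s^2}\bigr)\,ds\;.
\end{equation}
For a smooth path of invertible operators with common domain $H^1$, the same formula holds without the term $\sigma$. For a Dirac operator on an orbifold, $\tau(\sqrt tA)\to\eta(A)$ as $t\to0$, see \cite{BF} and the proof of \cite[Proposition~2.4]{G}.

\subsection{A priori estimates}
Let $\D=D_{B,\eps}\oplus(-D'')$, and let $Y=\rho\,((D_X\oplus0)+Y')$. Here $\rho\ge1$, and $Y'$ ranges over a bounded set of smoothing mass terms on $\E\oplus F$. The anticommutator of $Y$ and $\D$ is fibrewise of order one. By fibrewise ellipticity, its norm on $w$ is at most $C(\norm{Yw}+\rho\norm w)$. Hence
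\begin{equation}\label{Basic}
\norm{(Y+\eps\D)w}^2\ge\tfrac12\norm{Yw}^2+\eps^2\norm{\D w}^2-C\eps\rho\norm w^2\;.
\end{equation}
Put $Q_r=W_r+\eps\D$. By \eqref{Gap} and \eqref{Basic}, $Q_r$ is invertible for $r\ge1$. For $r\ge2$ we have $Q_r^2\ge cr^2+\eps^2(W^2+\D^2)$. The operator in brackets is uniformly elliptic, so the min-max principle gives
\begin{equation}\label{Large}
|\tau(Q_r)|\le\tr e^{-Q_r^2}\le C\eps^{-\dim M}e^{-cr^2}\qquad(r\ge2)\;.
\end{equation}

\begin{Lemma}\label{Defect}
For sections $u$ of $E$ and $v$ of $F$,
$$\norm{(1-\Pi)u}\le C(\norm{Du}+\eps\norm u)\;,\qquad\norm{(1-\Pi^F)v}\le C(\norm{D'v}+\eps\norm v)\;.$$
The operator $R=D'J-JD$ satisfies
$$|\langle Ru,v\rangle|\le C\eps\bigl(\eps\norm u\norm v+\norm{Du}\norm v+\norm u\norm{D'v}\bigr)\;.$$
\end{Lemma}

\begin{proof}
Let $\chi\in C_c^\infty(-a,a)$ be even and equal to $1$ on $[-\frac a2,\frac a2]$, and put $w=(1-\chi(D_X))u$. Then $\norm{D_Xw}\ge\frac a2\norm w$, so \eqref{Basic} gives $\norm w\le C\norm{Dw}$. The smoothing operator $\chi(D_X)$ commutes with $D_X$ and the $c_\alpha$, so $[D,\chi(D_X)]=O(\eps)$. Since $(1-\Pi)u=(1-\Pi)w$, the first estimate follows. The second is proved in the same way.

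By \eqref{Dec} and Definition~\ref{Red}~(1),
$$R=\eps\sum_\alpha c_\alpha(\nabla^F_\alpha J-J\nabla_\alpha)+\eps\,(J\Phi_0J^*J-J\Phi_\eps)\;.$$
This is a fibrewise operator of norm $O(\eps)$. By Definition~\ref{Red}~(2) and~(3),
$$\Pi^FR\,\Pi=\eps\,\Pi^FJ(\Phi_0-\Phi_\eps)\Pi=O(\eps^2)\;.$$
Now split $u$ and $v$ using $\Pi$ and $\Pi^F$, and apply the first two estimates.
\end{proof}

\subsection{The small eigenvalues}
For real $\lambda$ and $s$, consider
$$Q(\lambda,s)=\begin{pmatrix}D-\lambda&sJ^*\\sJ&-(D'-\lambda)\end{pmatrix}\;,\qquad\text{so that}\quad Q(0,1)=Q_1\;.$$

\begin{Proposition}\label{Inv}
There are $c_0,C_0>0$ such that $Q(\lambda,s)$ is invertible whenever $|\lambda|\le c_0$ and $s(\lambda):=C_0\eps(\eps+|\lambda|)\le s\le c_0$.
\end{Proposition}

\begin{proof}
Let $(u,v)$ be a unit vector in the kernel, with $|\lambda|\le c_0$ and $0<s\le c_0$. Then $(D-\lambda)u=-sJ^*v$ and $(D'-\lambda)v=sJu$. Hence $\norm{Du}$ and $\norm{D'v}$ are at most $|\lambda|+s$, and
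$$\langle Ru,v\rangle=\langle Ju,(D'-\lambda)v\rangle-\langle(D-\lambda)u,J^*v\rangle=s\bigl(\norm{Ju}^2+\norm{J^*v}^2\bigr)\;.$$
If $c_0$ is small, Lemma~\ref{Defect} gives
$$\norm{Ju}^2+\norm{J^*v}^2\ge\norm{\Pi u}^2+\norm{\Pi^Fv}^2\ge\tfrac12\;.$$
By the same lemma, $\frac s2\le C\eps(\eps+|\lambda|+s)$. For small $\eps$ and suitable $C_0$, this forces $s<s(\lambda)$.
\end{proof}

\begin{Proposition}\label{Match}
The eigenvalues can be listed so that Theorem~\ref{Thm1}~(1) holds and
\begin{equation}\label{Label}
\sigma\bigl(Q(\lambda,0),Q_1\bigr)=\sum_k\bigl(\sign(\lambda_k-\lambda)-\sign(\mu_k-\lambda)\bigr)\qquad\text{for all }\lambda\in\R\;.
\end{equation}
\end{Proposition}

\begin{proof}
For any listing, the two sides of \eqref{Label} have the same jumps in $\lambda$, and both are even away from the spectra. Shifting the labels of the $\mu_k$ by one changes the right hand side by $\pm2$. So we can arrange \eqref{Label}.

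Let $|\lambda|\le c_0$ and $s=s(\lambda)$. Join $(\lambda,s)$ to $(\lambda,c_0)$, then to $(0,c_0)$, and then to $(0,1)$. The operators along this path are invertible by Proposition~\ref{Inv}, \eqref{Gap} and \eqref{Basic}. Thus $\sigma(Q(\lambda,s),Q_1)=0$. Since $\norm K\le1$, we have $Q(\lambda,s)\le Q(\lambda,0)+s$, and therefore
$$\sum_k\bigl(\sign(\lambda_k-\lambda+s)-\sign(\mu_k-\lambda-s)\bigr)\ge0\;.$$
Suppose that $\lambda_j<\lambda-s$ and $\mu_j>\lambda+s$ for some $j$. By monotonicity of both lists, every term of the sum is then nonpositive, and the $j$th term is $-2$. This is impossible. The inequality $Q(\lambda,s)\ge Q(\lambda,0)-s$ excludes the opposite situation. So $\lambda_j$ and $\mu_j$ never lie on opposite sides of $[\lambda-s(\lambda),\lambda+s(\lambda)]$.

Suppose that $|\mu_j|\le c_0/2$ and $|\lambda_j-\mu_j|>4s(\mu_j)$. Take $\lambda$ between them at distance $2s(\mu_j)$ from $\mu_j$. Then $s(\lambda)<2s(\mu_j)$, a contradiction. This proves the estimate in (1), and with it the claim about signs for $|\mu_j|\le c_0/2$. For $|\mu_j|>c_0/2$, take $\lambda=\pm c_0/4$.
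\end{proof}

\subsection{A local index computation}
We need the local index theorem with a remainder that grows at most polynomially in $r$. The method is that of \cite{BC} and \cite[section~2.h]{G}. We give the argument because $K$ is not a differential operator.

\begin{Proposition}\label{Local}
There is $N$ such that for all $r\ge0$,
$$\Bigl|\frac2{\sqrt\pi}\tr\bigl(\dot W_re^{-Q_r^2}\bigr)-\int_{\Lambda B}\Ahat\,2\Tr\bigl(\dot W_re^{-\mathbb B_r^2}\bigr)\Bigr|\le C\eps(1+r)^N\;.$$
If $Y$ is a mass term on $F$, then $\tr\bigl(Ye^{-\eps^2(D^F+sY)^2}\bigr)=O(1)$, uniformly for $s\in[0,1]$.
\end{Proposition}

\begin{proof}
We first show that the trace has an expansion in $\eps$. Let $z$ run over the contour $\operatorname{Re}z=|\operatorname{Im}z|-1$. In this proof, all $O$-terms may contain a polynomial factor in $r$ and $|z|$.

In an orbibundle chart, $Q_r^2$ is a semiclassical differential operator on the base whose coefficients are fibrewise operators. We use the operator-valued symbol calculus \cite{DS}, with orders measured by the weight $(1+|\xi|^2+D_X^2)^{1/2}$. Then $Q_r^2$ has order two, and its symbol at $\eps=0$ is $|\xi|^2+W_r^2$. This symbol is nonnegative and fibrewise elliptic. So $\pi_0=(|\xi|^2+W_r^2-z)^{-1}$ is a symbol of order $-2$ whose seminorms are all $O(1)$.

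The usual recursion produces symbols $\pi_i$ of order $-2$. They are finite sums of products of $\pi_0$ and derivatives of the symbol of $Q_r^2$. Quantise $\sum_{i<j}\eps^i\pi_i$, average over the isotropy groups, and glue with a partition of unity. We obtain operators $P_j$ with $(Q_r^2-z)P_j=1+O(\eps^j)$ on $L^2$.

Since $Q_r$ is selfadjoint, \eqref{Basic} shows that $(Q_r^2-z)^{-1}$ is $O(\eps^{-1})$ as a map $L^2\to H^1$. The same follows for $P_j$. So both are $O(\eps^{-1})$ in every Schatten class of exponent greater than $\dim M$. Fix a large $k$ and write $e^{-Q_r^2}$ as a multiple of $\int e^{-z}(Q_r^2-z)^{-k}\,dz$. By H\"older's inequality, replacing the resolvent by $P_j$ changes $\tr(\dot W_re^{-Q_r^2})$ by $O(\eps^{j-k})$. We take $j>k$.

In a chart, the kernel of the resulting operator is $\eps^{-n}$ times a trace class valued function of $\eps$, $b$ and $(b-b')/\eps$. This function is smooth in $\eps$ and $b$ and decreases rapidly in the last variable. The orbifold trace is an average over the elements $\gamma$ of the isotropy group of integrals over the graph of $\gamma$. Let $d$ be the dimension of the fixed set of $\gamma$. Substitute $b=\exp_{b_0}(\eps y)$, with $b_0$ fixed by $\gamma$ and $y$ normal to the fixed set. By Taylor's formula, the contribution of $\gamma$ is
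$$\sum_{i=0}^d\eps^{i-d}a_i(r)+O(\eps)\;.$$
The integrand of $a_i(r)$ at $b_0$ is given by the formal Volterra series for the Taylor expansion of $Q_r^2$ in the coordinates $\exp_{b_0}(\eps\,\cdot\,)$.

We now identify these coefficients by Getzler rescaling. Trivialise $\E\oplus F$ along radial geodesics. All operators involved are sums of terms $c_IY$, where $c_I=\prod_{\alpha\in I}c_\alpha$ and $Y$ either commutes or anticommutes with all $c_\alpha$. Give such a term degree $|I|$, and parity $|I|$ or $|I|+1$, respectively. Both $Q_r$ and $\dot W_r$ are odd. An odd term anticommutes with $c_\alpha$ for $\alpha\notin I$, so its trace vanishes unless $|I|=n$. The action of $\gamma$ is even, involves only normal Clifford variables, and has degree at most $n-d$.

Because $W_r$ is a mass term, its anticommutator with $\eps\sum c_\alpha\nabla_\alpha$ is $\eps\sum c_\alpha(\nabla_\alpha W_r)$, which contains no horizontal derivatives. By the Lichnerowicz formula and the description of $\Phi_\eps$ after \eqref{Dec}, the coefficient of $\eps^i$ in $Q_r^2$ therefore has degree at most $i$. The same then holds for the Volterra series. It follows that $a_i=0$ for $i<d$.

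The coefficient $a_d$ is computed by replacing the tangential $\eps c_\alpha$ by exterior multiplications and dropping all terms of lower degree. This turns $Q_r^2$ into the sum of $\mathbb B_r^2$ and the harmonic oscillator associated with the curvature of $B$, and these two operators commute. Mehler's formula evaluates the oscillator to the equivariant $\hat A$-form \cite[chapter~6]{BGV}. That step and the sum over $\gamma$ do not involve the mass term, and they give the integral over $\Lambda B$ as in \cite[section~2.h]{G}.

For the last claim, apply the same argument on $F$ alone, with $W_r=0$, $\Phi_\eps=sY$, and $Y$ in place of $\dot W_r$.
\end{proof}

Apply \eqref{Tail} to $\sqrt t\,(D^F+sY)$. By the last claim, the integral is $O(\sqrt t)$. Letting $t\to0$, we see that $\tau(\sqrt t(D^F+Y))$ converges, so that its limit is the $\eta$-invariant, and
\begin{equation}\label{Mass}
\eta(D^F+Y)=\eta(D^F)+\sigma(D^F+Y,D^F)
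\end{equation}
for every mass term $Y$ on $F$.

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{Thm1}]
It remains to prove (2). We have $Q_0=D\oplus(-\eps D'')$ and $\tau(\eps D'')\to\eta(D'')$. Hence
$$\eta(D)-\eta(D'')=\bigl(\eta(D)-\tau(D)\bigr)+\tau(Q_0)+o(1)\;.$$
The bracket converges to the right hand side of \eqref{Short}. Put $r_\eps=\eps^{-1/(N+2)}$. By \eqref{Tail},
$$\tau(Q_0)=\tau(Q_{r_\eps})+\sigma(Q_0,Q_1)+\frac2{\sqrt\pi}\int_0^{r_\eps}\tr\bigl(\dot W_re^{-Q_r^2}\bigr)\,dr\;.$$
The first term tends to zero by \eqref{Large}. By Proposition~\ref{Local}, the last term converges to the contribution of the second integral in Definition~\ref{Eta}. Finally, \eqref{Mass} and \eqref{Label} give
\begin{align*}
\sigma(Q_0,Q_1)&=\sigma(D',\eps D'')+\sigma\bigl(Q(0,0),Q_1\bigr)\\
&=\eta(D')-\eta(D'')+\sum_k(\sign\lambda_k-\sign\mu_k)\;.
\end{align*}
By (1), only indices with $|\mu_k|\le C\eps^2$ contribute to the sum.
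\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
The sum in Theorem~\ref{Thm1} is congruent to $h(D)-h(D')$ modulo $2$. By \eqref{Mass}, $(\eta+h)(D')\equiv(\eta+h)(D^F)$ modulo $2$. This proves (1). In case (2), the sum is empty, and $\eta(D^\eff_\eps)$ is constant by \eqref{Mass}.
\end{proof}

\section{The Growth of the $\eta$-Invariant}\label{C}

Put $T=\eps^{-1}$ and $H_T=D''+TV=\eps^{-1}D^\eff_\eps$. Since $C\eps^2<\eps$, the sum in Theorem~\ref{Thm1} lies between $\sigma(H_T-1,H_T)$ and $\sigma(H_T+1,H_T)$. With \eqref{Mass}, we obtain
\begin{equation}\label{Sand}
\sigma(H_T-1,D^F)-C\le\eta(D_{M,\eps})\le\sigma(H_T+1,D^F)+C\;.
\end{equation}

\subsection{The general bound}

\begin{proof}[Proof of Theorem~\ref{Thm2}~(3)]
By Remark~\ref{Susp} and Proposition~\ref{Exist}, we may assume that $n$ is odd and that a reduction is given. For $S\ge1$,
$$\norm{H_Sv}^2\ge\norm{D''v}^2+S^2\norm{Vv}^2-CS\norm v^2\;.$$
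By Weyl's law for $D''$, the operator $H_S$ has $O(S^{n/2})$ eigenvalues of size $O(\sqrt S)$. The same inequality shows that each eigenvalue $\nu(S)$ satisfies $S|\nu'(S)|\le|\nu(S)|+C\sqrt S$ almost everywhere. By Gronwall's lemma, an eigenvalue that vanishes somewhere on $[S,2S]$ has size $O(\sqrt S)$ at $S$. Hence $\sigma(H_{2S},H_S)=O(S^{n/2})$. Sum over $S=2^{-j}T$ and use \eqref{Sand}.
\end{proof}

\subsection{Rotation numbers}
Let $B=\R/\Z$. Split $F$ into the two eigenbundles of $c_1$, and trivialise them over $[0,1]$ by parallel transport. We add massless summands so that both have the same rank $\ell$. This changes the terms in \eqref{Sand} by $O(1)$. Then
$$H_T=\begin{pmatrix}-i\partial_x&w^*\\w&i\partial_x\end{pmatrix}\;,\qquad w=Tw_0+w_1\;,$$
with smooth $\ell\times\ell$ matrices $w_0$ and $w_1$ coming from $V$ and $\Phi^F$.

We use the matrix Pr\"ufer method \cite[chapter~10]{At}. Let $\nu\in\R$. The solutions of $(H_T+\nu)(u,v)=0$ with $v(0)=u(0)$ satisfy $v=gu$, where $g(0)=1$ and
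\begin{equation}\label{Ric}
g^{-1}g'=i\,(g^*w+w^*g+2\nu)\;.
\end{equation}
In particular, $g$ is unitary. For an interval $I$, let $\rho(I)$ be the increase of $\arg\det g$ along $I$.

For the boundary conditions $u=v$ at both ends, the kernel of $H_T+\nu$ is isomorphic to $\ker(g(1)-1)$. The eigenvalues of $g(1)$ move counterclockwise as $\nu$ increases. So the spectral flow from $(w,\nu)=(0,0)$ is the net number of eigenvalues of $g(1)$ passing through $1$, which is $\rho([0,1])/2\pi+O(\ell)$.

To return to the circle, join the two boundary conditions by a fixed geodesic in the Lagrangian Grassmannian. The spectral flow along it is a Maslov index relative to the space of Cauchy data, and this index is bounded independently of that space. Therefore
\begin{equation}\label{Rot}
\sigma(H_T+\nu,D^F)=\frac1\pi\,\rho([0,1])+O(1)\;,
\end{equation}
uniformly in $w$ and $\nu=\pm1$.

\begin{Lemma}\label{Polar}
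Suppose that $w=UP+e$ on $I$, where $U$ is a unitary matrix of class $C^1$ and $P\ge0$. Then
$$|\rho(I)|\le C_\ell\Bigl(1+\int_I\beta\,dx\Bigr)\;,\qquad\beta=|U'|+|e|+|\nu|\;.$$
The constant does not depend on $P$.
\end{Lemma}

\begin{proof}
Put $k=U^{-1}g$. By \eqref{Ric}, $k^{-1}k'=i(k^*P+Pk)+O(\beta)$. Write the eigenvalues of $k$ as $e^{i\theta_j}$ with locally Lipschitz $\theta_j$. Almost everywhere there are unit eigenvectors $\xi_j$ such that
$$\theta_j'=2\langle P\xi_j,\xi_j\rangle\cos\theta_j+O(\beta)\;.$$
Let $\Theta$ be a primitive of the indicator function of $\{\cos\le0\}$. Then $\Theta(\theta_j)'\le C\beta$ and $\Theta(\theta)=\theta/2+O(1)$. This bounds the increase of $\theta_j$. The set $\{\cos\ge0\}$ bounds its decrease in the same way. Finally, $\arg\det g=\arg\det U+\sum_j\theta_j$.
\end{proof}

\subsection{Upper bounds over the circle}
The polynomial approximation in the next proof is borrowed from Yomdin's work on entropy \cite{Y}.

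\begin{proof}[Proof of Theorem~\ref{Thm2}~(1)]
Given $\delta$, choose $d$ with $(d+1)\delta\ge1$. Divide $[0,1]$ into $\lceil T^\delta\rceil$ equal intervals. On each of them, Taylor's formula gives $w=\hat w+O(1)$, where $\hat w$ is a polynomial of degree at most $d$. After adding a small multiple of the identity, $\det\hat w$ does not vanish identically, so it has at most $\ell d$ zeros.

Between these zeros, $\hat w=UP$ with $U=\hat w(\hat w^*\hat w)^{-1/2}$. The real and imaginary parts of the entries of $U$ are bounded by one. They are semialgebraic in $x$ and the coefficients of $\hat w$. By uniform finiteness in semialgebraic families \cite[chapter~3]{vdD}, their number of intervals of monotonicity is bounded in terms of $\ell$ and $d$. Hence $\int|U'|\,dx\le C_{\ell,d}$. Lemma~\ref{Polar} now gives $\rho([0,1])=O(T^\delta)$, and the first claim follows from \eqref{Sand} and \eqref{Rot}.

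Now let the family be real analytic. Near a point $x_0$, choose $a'<a$ such that $\pm a'$ are not eigenvalues of $D_X$. On the analytic bundle $\E_{\le a'}$, the map $D_X\colon\E^+\to\E^-$ is given by an analytic matrix, which we pad to a square one. By Rellich's theorem \cite[chapter~II, \S6]{K}, it has an analytic singular value decomposition with signed singular values. So on each side of $x_0$, it has the form $UP$ with $P\ge0$ and $U$ smooth up to $x_0$. The map $J$ transfers this decomposition to $V$, and $V$ is invertible on the complementary bundle. Thus finitely many compact intervals cover $[0,1]$, on each of which $w=U\cdot TP+w_1$ with $U$ smooth and independent of $T$. By Lemma~\ref{Polar}, $\rho([0,1])$ is bounded.
\end{proof}

\subsection{A divergent family}

\begin{proof}[Proof of Theorem~\ref{Thm2}~(2)]
By Remark~\ref{Susp}, it suffices to treat $n=1$. Let $M=\R/\Z\times(\R/2\pi\Z)^2$, with coordinates $(x,y,z)$ and the trivial spin structure, fibred over the first factor. For a smooth complex function $f(x)$ with $|f|\le\frac14$, twist the spinor bundle by the connection $d+i(\operatorname{Re}f\,dy+\operatorname{Im}f\,dz)$. On the Fourier mode $e^{i(ky+lz)}$, the fibrewise operator is off-diagonal with entry $k+il+f(x)$. So the mode $k=l=0$ is a reduction with $a=\frac12$, $\ell=1$ and $w=Tf$.

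Define
$$N_j=j^2+4\sup\{\Psi(\eps)\mid\eps\ge2^{-j-1}\}\;,\qquad\kappa_j=j^2N_j\;,\qquad a_j=2^{-j}\kappa_j\;.$$
By the assumption on $\Psi$, the sequence $\kappa_j$ grows more slowly than any exponential. For $j\ge j_0$, choose disjoint intervals $I_j\subset(0,1)$ of length $j^{-2}$. Choose cutoffs $0\le\chi_j\le1$ supported in $I_j$, with $|\chi_j^{(m)}|\le C_m\kappa_j^m$. We require $\chi_j=1$ on the interval $I_j'$ obtained from $I_j$ by removing length $\kappa_j^{-1}$ at each end. Put
$$f(x)=\sum_{j\ge j_0}a_j\,\chi_j(x)\,e^{i\kappa_jx}\;.$$
The series converges in every $C^m$, because $\sum_ja_j\kappa_j^m<\infty$. For large $j_0$ we have $|f|\le\frac14$.

Let $2^m\le T<2^{m+1}$ with $m$ large, and take $\nu=-1$. Writing $g=e^{i\varphi}$, equation \eqref{Ric} becomes
$$\varphi'=2T\operatorname{Re}(e^{-i\varphi}f)-2\;.$$
On each end piece of $I_j$, Lemma~\ref{Polar} with $U=e^{i\kappa_jx}$ gives $|\rho|\le C$. On $I_j'$, the angle $\theta=\varphi-\kappa_jx$ solves the autonomous equation
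$$\theta'=2Ta_j\cos\theta-(\kappa_j+2)\;.$$
If $2Ta_j\ge\kappa_j+2$, this equation has rest points. Then $\theta$ changes by at most $2\pi$, and $\rho(I_j')\ge N_j-2-2\pi$. This case occurs for $j=m$. Otherwise, $\theta$ decreases by $2\pi$ in time
$$2\pi\bigl((\kappa_j+2)^2-4T^2a_j^2\bigr)^{-1/2}\ge\frac{2\pi}{\kappa_j+2}\;,$$
and hence $\rho(I_j')\ge-2-2\pi$. Thus $\rho(I_m)\ge N_m-C$, and $\rho(I_j)\ge-C$ for all $j$.

Outside the intervals $I_j$ with $j\le2m$, the integral of $|\varphi'|$ is at most $2+2^{m+2}\sum_{j>2m}a_j$, which is bounded. Altogether $\rho([0,1])\ge N_m-Cm$. By \eqref{Sand} and \eqref{Rot},
$$\eta(D_{M,\eps})\ge\frac{m^2+4\Psi(\eps)}\pi-Cm\ge\Psi(\eps)$$
for all sufficiently small $\eps$.
\end{proof}

\end{document}
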